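\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,times}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\sph}{{\mathbf S}^1}
\newcommand{\tta}{\theta}
\newcommand{\fii}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\dba}{\overline{\partial}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{C}_a}
\newcommand{\gb}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title[Range characterization for bounded attenuation]{On the range of the attenuated Radon transform with bounded attenuation in arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

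\begin{document}

\begin{abstract}
We determine the range of the planar attenuated Radon transform on Sobolev spaces of sources supported in an arbitrary compact convex set. The attenuation is any real, bounded, measurable function of compact support, and it need not vanish outside that set. The transform gains exactly half a derivative, and it is an isomorphism onto the space defined by three explicit conditions. One consequence is a Helgason support theorem for every such attenuation. The proof uses $L^2$ estimates for Bukhgeim's A-analytic maps.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following question: which functions of a line are attenuated Radon transforms of a source with prescribed support and prescribed regularity? Without attenuation the answer is classical. The data must be even, vanish on the lines which miss the prescribed convex set, and satisfy the moment conditions; see \cite{helgason,laxPhillips}.

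The attenuated transform was inverted in \cite{ABK} and \cite{novikovInv}; see also \cite{natterer01,bomanStromberg,finch}. Necessary moment conditions had been found earlier by Natterer \cite[Section II.6]{nattererBook}. Novikov \cite{novikovRange} described the range in the whole plane by a relation which replaces evenness and does not locate the support of the source. For sources in a bounded domain $\Omega$, Sadiq and Tamasan \cite{ST} introduced a constraint based on the Hilbert transform of A-analytic maps. They assume that $\del\Omega$ is $C^2$ with positive curvature, and that the attenuation is in $C^{1,\alpha}_0(\overline\Omega)$, $\alpha>1/2$. Their necessity statement concerns sources in $C_0^{1,\alpha}(\overline\Omega)$, while their sufficiency statement asks for smoother data and returns a source in $C^\alpha(\Omega)\cap L^1(\Omega)$. This approach was extended to tensors \cite{STdoppler,omogbheSadiq} and, for zero attenuation, connected to the moment conditions \cite{STtorus}.

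On simple surfaces, Assylbekov, Monard and Uhlmann \cite{AMU} characterized the range for smooth sources and attenuations, and Bohr and Paternain \cite{bohrPaternain} treated the smooth non-Abelian transform. In the disc, Monard \cite{monardII} reconstructs $L^2$ sources for continuous attenuations. Sobolev stability estimates are known under regularity assumptions on the attenuation; see \cite{rullgard,bohrNickl} and the survey \cite{monardSurvey}.

Theorem \ref{main} below identifies the range exactly, with equivalence of norms. It assumes no smoothness or strict convexity of the set, no continuity of the attenuation, and no relation between the set and the support of the attenuation.

Throughout, $K\subset\BR^2$ is a nonempty compact convex set and $a\in L^\infty(\BR^2)$ is real valued with compact support. We fix $\ell$ so that the open disc $B_\ell=\{|x|<\ell\}$ contains $K$ and $\supp a$. Write $\tta=(\cos\fii,\sin\fii)$ and $\tta^\perp=(-\sin\fii,\cos\fii)$, and identify $(s,\tta)\in\BR\times\sph$ with the oriented line $s\tta^\perp+\BR\tta$. The \emph{attenuated Radon transform} is
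\begin{equation}\label{Ra}
R_af(s,\tta)=\int_{\BR}\big[fe^{-Da}\big](s\tta^\perp+t\tta,\tta)\,dt,\quad Da(x,\tta)=\int_0^\infty a(x+t\tta)\,dt,
\end{equation}
and $R=R_0$. For a function $g$ of lines we set $g^\sharp(x,\tta)=g(x\cdot\tta^\perp,\tta)$. Let $Hg(s,\tta)=\frac1\pi\,\mathrm{p.v.}\!\int g(s',\tta)(s-s')^{-1}ds'$ and $\Pi_\pm=\frac12(I\pm iH)$. Natterer's integrating factor is $e^{-h}$, where
\begin{equation}\label{h}
h=Da-(\Pi_-Ra)^\sharp .
\end{equation}

\begin{definition}
Let $g\in L^2(\BR\times\sph)$ be real valued, and put $G=e^{\Pi_-Ra}g$. We call $g$ \emph{admissible for} $(K,a)$ if
\begin{align}
&g=0\quad\text{on almost every line which misses }K,\tag{R1}\label{R1}\\
&\int_0^{2\pi}\!\!\int_\BR s^me^{ik\fii}G(s,\tta)\,ds\,d\fii=0\quad\text{for all integers }k>m\ge0,\tag{R2}\label{R2}\\
&\re\int_0^{2\pi}e^{h(x,\tta)}HG(x\cdot\tta^\perp,\tta)\,d\fii=0\quad\text{for almost every }x\in K.\tag{R3}\label{R3}
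\end{align}
\end{definition}

Here \eqref{R2} are Natterer's conditions, and \eqref{R3} is Novikov's relation, imposed only on $K$. To keep track of any additional regularity of $a$, we fix $\beta\geq0$ such that
\begin{equation}\label{mult}
\text{multiplication by $a$ is bounded on }H^\beta(\BR^2).
\end{equation}
Every bounded $a$ satisfies this with $\beta=0$. Let $H^\sigma_K$ be the space of real distributions in $H^\sigma(\BR^2)$ with support in $K$.

Our main result says that, \emph{for $-\frac12\le\sigma<\beta$, the map $R_a$ is an isomorphism of $H^\sigma_K$ onto the admissible functions in $H^{\sigma+1/2}(\BR\times\sph)$.} It covers $L^2$ sources whenever $a$ is piecewise H\"older continuous (Corollary \ref{L2}). For $\beta=0$ the endpoint $\sigma=0$ fails, even for a continuous attenuation (Proposition \ref{endpoint}). We also show that \eqref{R3} does not follow from the Hilbert transform constraint of \cite{ST}. It has to be added to the sufficiency statements there; see Section \ref{S:sharp}.

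Since $a$ may be nonzero outside $K$, we obtain a support theorem as well (Corollary \ref{support}). Such theorems hold for positive real analytic weights \cite{bomanQuinto} and fail for general positive smooth weights \cite{boman93}; see \cite{anderssonBoman} for further results. We know of no earlier statement for arbitrary attenuations, even smooth ones. The nearest result is due to Fujiwara, Sadiq and Tamasan \cite{FST}. For $a\in C^{1,\alpha}$, $\alpha>1/2$, they recover the source in the convex hull of a boundary arc from all the lines which meet the arc, including those which cross the rest of the domain. Their continuation of A-analytic maps from an arc is a close relative of our Theorem \ref{exterior}.

Sections \ref{S:prelim} and \ref{S:analytic} involve no attenuation. It enters in Section \ref{S:forward}, and the main theorem is proved in Section \ref{S:main}.

\section{Preliminaries}\label{S:prelim}

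This section fixes the function spaces and proves two estimates for the operator $X=\tta\cdot\nabla$. They are in the spirit of velocity averaging \cite{GLPS} and of kinetic hypoellipticity \cite{bouchut}.

With $\del=(\del_{x_1}-i\del_{x_2})/2$ and $\dba=(\del_{x_1}+i\del_{x_2})/2$ we have $X=e^{i\fii}\del+e^{-i\fii}\dba$. We call the coefficients in $U=\sum_nU_n(x)e^{in\fii}$ the \emph{modes} of $U$. Thus
\begin{equation}\label{modes}
(XU)_n=\del U_{n-1}+\dba U_{n+1}.
\end{equation}
For $n\ge0$, $Q_n$ is the projection onto the modes of index $\le-n$, and $Q=Q_0$.

Let $\jp{\cdot}=1+|\cdot|$, and let a hat denote the Fourier transform in $x$. For $j,q\ge0$, the space $E^{j,q}\subset L^2(\BR^2\times\sph)$ is defined by the norm
\[
\|U\|_{j,q}^2=\int_{\BR^2}\sum_n\jp{\xi}^{2j}\jp{n}^{2q}|\hat U_n(\xi)|^2d\xi .
\]
Note that $H^\rho(\BR^2\times\sph)=E^{\rho,0}\cap E^{0,\rho}\subset E^{j,\rho-j}$ for $0\le j\le\rho$. Multiplication by $e^{ik\fii}$ has norm at most $\jp{k}^q$ on $E^{j,q}$. Hence, by expansion in modes, every $\Phi\in C_c^\infty(\BR^2\times\sph)$ is a multiplier of $E^{j,q}$. For such $\Phi$ and $\rho\ge0$,
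\begin{equation}\label{pull}
\|\Phi g^\sharp\|_{H^\rho(\BR^2\times\sph)}\le C\|g\|_{H^\rho(\BR\times\sph)},
\end{equation}
by the chain rule for integer $\rho$ and by interpolation in general.

The first lemma trades angular regularity for spatial regularity.

\begin{lemma}\label{trade}
Let $U,F\in E^{j,q}$ satisfy $XU=F+f$, where the distribution $f$ does not depend on $\tta$. Put $M=\|U\|_{j,q}+\|F\|_{j,q}$.

(i) If $0\le\delta\le\min(1,q)$, then $\|U\|_{j+\delta,q-\delta}\le CM$.

(ii) If $q<1/2$, then $\|f\|_{H^{j+q-1/2}}\le CM$.
\end{lemma}

\begin{proof}
We estimate at a fixed $\xi$ and then integrate against $\jp{\xi}^{2j}d\xi$. Put $N=|\xi|$ and $b_k=|\hat U_k(\xi)|+|\hat F_k(\xi)|$. Since $f=\del U_{-1}+\dba U_1-F_0$, both estimates are immediate where $N\le1$. Let $N>1$. The symbols of $\del$ and $\dba$ have modulus $N/2$, so \eqref{modes} gives, for $n\ge0$,
\[
|\hat U_n|\le\Big(1-\frac1N\Big)|\hat U_{n+2}|+\frac1N\big(|\hat U_{n+2}|+2|\hat F_{n+1}|\big).
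\]
Iteration yields
\begin{equation}\label{tail}
|\hat U_n|\le\frac CN\sum_{k>n}e^{-k/(2N)}b_k,\qquad 0\le n\le N.
\end{equation}
The negative modes obey the symmetric estimate.

(i) For $|n|>N$ we use $N^\delta\jp{n}^{q-\delta}\le\jp{n}^q$. For $0\le n\le N$, \eqref{tail} gives $N^\delta|\hat U_n|\le C\sum_{k>n}k^{\delta-1}b_k$, because $t^{1-\delta}e^{-t/2}$ is bounded for $t>0$. By the Cauchy--Schwarz inequality,
\[
\sum_{0\le n\le N}\jp{n}^{2q-2\delta}N^{2\delta}|\hat U_n|^2
\le C\sum_{n\ge0}\jp{n}^{2q-2\delta-\frac12}\sum_{k>n}k^{2\delta-\frac12}b_k^2
\le C\sum_{k\geq1}k^{2q}b_k^2 .
\]
The range $-N\le n<0$ is treated in the same way.

(ii) By \eqref{tail} for the modes $\pm1$, and since $q<1/2$,
\[
|\hat f|\le C\sum_ke^{-|k|/(2N)}b_k\le CN^{\frac12-q}\Big(\sum_k\jp{k}^{2q}b_k^2\Big)^{1/2}.\qedhere
\]
\end{proof}

For $\lambda\ge1$ let $S_\lambda=(X+\lambda)^{-1}$ be the Fourier multiplier $(\lambda+i\tta\cdot\xi)^{-1}$.

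\begin{lemma}\label{resolvent}
Let $p\ge0$, $0\le r<1/2$, and $\CE=E^{p,r}\cap E^{0,p+r}$.

(i) $\|S_\lambda\|_{\CE\to\CE}\le C/\lambda$, with $C$ independent of $\lambda\geq 1$.

(ii) If $\Phi\in C_c^\infty(\BR^2\times\sph)$ and $f=f(x)$, then $\|S_\lambda(\Phi f)\|_\CE\le C_{\lambda,\Phi}\|f\|_{H^{p+r-1/2}}$.
\end{lemma}

\begin{proof}
The norm of $\CE$ is equivalent to the one defined by the weight $\omega_\xi(n)=\jp{n}^r(\jp{n}+\jp{\xi})^p$. Put $L=(1+|\xi|^2/\lambda^2)^{1/2}$ and $\mu=|\xi|/(\lambda L+\lambda)$. Then $1\le L\le\jp{\xi}$, $\mu\le1-1/(2L)$, and
\[
\frac1{\lambda+i|\xi|\cos\psi}=\frac1{\lambda L}\sum_n(-i\mu)^{|n|}e^{in\psi},
\]
as one checks by multiplying out. At frequency $\xi$, therefore, $S_\lambda$ convolves the modes with a sequence bounded by $(\lambda L)^{-1}e^{-|n|/(2L)}$.

(i) We have $\jp{n}+\jp{\xi}\le(\jp{k}+\jp{\xi})(1+|n-k|/L)$. So it is enough to bound the convolution with $\gamma_n=L^{-1}e^{-|n|/(4L)}$, uniformly in $L\ge1$, in the norm $\|c\|_{(r)}=\|\jp{n}^rc_n\|_{l^2}$. Use $\jp{n}^r\le\jp{k}^r+|n-k|^r$. The first term is controlled by $\|\gamma\|_{l^1}\le C$. The second gives the convolution of $|c|$ with $\gamma'_n=|n|^r\gamma_n$, where $\|\gamma'\|_{l^1}\le CL^r$ and $\|\gamma'\|_{l^2}\le CL^{r-1/2}$. The part of $c$ with $|k|>L$ has $l^2$ norm at most $L^{-r}\|c\|_{(r)}$. Since $r<1/2$, the part with $|k|\le L$ has $l^1$ norm at most $CL^{1/2-r}\|c\|_{(r)}$. Young's inequality, applied to each part, proves (i).

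(ii) For fixed $\lambda$, $L$ is comparable to $\jp{\xi}$, and so
\[
\sum_n\omega_\xi(n)^2L^{-2}e^{-|n|/L}\le C_\lambda\jp{\xi}^{2p+2r-1}.
\]
Thus $\|S_\lambda f\|_\CE\le C_\lambda\|f\|_{H^{p+r-1/2}}$. Finally, $S_\lambda(\Phi f)=\sum_ke^{ik\fii}S_\lambda(\Phi_kf)$, and each $C^m$ norm of $\Phi_k$ decays faster than any power of $|k|$.
\end{proof}

\section{A-analytic maps and the moment conditions}\label{S:analytic}

Following Bukhgeim \cite{bukhgeim}, we call $Z\in L^2_{loc}(\BR^2\times\sph)$ \emph{A-analytic} if $Z=QZ$ and $\dba Z_k+\del Z_{k-2}=0$ in the sense of distributions for all $k\le0$. Here we estimate such maps by their values near a circle, and we identify, outside $K$, the one generated by data with vanishing moments.

For $F\in L^2(\BR^2\times\sph)$ of compact support, let $RF(s,\tta)=\int F(s\tta^\perp+t\tta,\tta)\,dt$ and
\[
JF(x,\tta)=\int_{-\infty}^0F(x+t\tta,\tta)\,dt,\qquad TF=JF-(\Pi_+RF)^\sharp .
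\]
For each disc $B$, the operator $T$ is bounded on $L^2(B\times\sph)$. The next lemma is the $L^2$ form of a known fact \cite{nattererBook,finch,bomanStromberg}.

\begin{lemma}\label{T}
If $F$ has only modes of index $\ge0$, then $QTF=0$, and $G=RF$ satisfies \eqref{R2}.
\end{lemma}

\begin{proof}
The integral in \eqref{R2} equals $\iint(x\cdot\tta^\perp)^me^{ik\fii}F\,d\fii\,dx$. It vanishes because the integrand has only positive modes.

Since $T$ commutes with multiplication by $e^{i\fii}$, by density it suffices to prove $QT\psi=0$ for $\psi\in C_c^\infty(\BR^2)$. Fix $x$, and write $D\psi(x,\tta)=d(\fii)=\sum d_ne^{in\fii}$. Then $J\psi=d(\fii+\pi)$ and $(R\psi)^\sharp=J\psi+D\psi$. Polar coordinates centered at $x$ give
\[
(HR\psi)^\sharp=-\frac1\pi\,\mathrm{p.v.}\!\int_0^{2\pi}\frac{d(\fii')}{\sin(\fii'-\fii)}\,d\fii'=-2i\sum_{n\text{ odd}}\sgn(n)\,d_ne^{in\fii}.
\]
Hence $T\psi=\frac12(J\psi-D\psi)-\frac i2(HR\psi)^\sharp=-2\sum_{n>0,\ n\text{ odd}}d_ne^{in\fii}$.
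\end{proof}

From now on $\chi\in C_c^\infty(B_{3\ell})$ is a fixed real function equal to $1$ on $B_{2\ell}$, and $Y=B_{3\ell}\setminus B_{2\ell}$.

\begin{prop}\label{cauchy}
If $Z$ is A-analytic, then $\|Z\|_{L^2(B_{3\ell}\times\sph)}\le C\|Z\|_{L^2(Y\times\sph)}$, with $C$ independent of $Z$.
\end{prop}

\begin{proof}
The estimate follows from an averaged form of Bukhgeim's Cauchy formula,
\[
\chi Z=QT\big((X\chi)Z\big).
\]
Mollification in $x$ preserves A-analyticity, so in proving this formula we may assume $\nabla Z\in L^2_{loc}$. Then $JX(\chi Z)=\chi Z$ and $RX(\chi Z)=0$, whence $\chi Z=T((X\chi)Z)+T(\chi XZ)$. By \eqref{modes}, $XZ$ has no negative modes. Apply $Q$ and Lemma \ref{T}.
\end{proof}

For $x\notin K$, put $\kappa(x,\tta)=1$ if the backward ray $\{x-t\tta:t>0\}$ meets $K$, and $\kappa(x,\tta)=0$ otherwise. The next theorem is proved by pushing poles, as in Runge's theorem. The variables $e^{i\fii}$ and $se^{i\fii}$ in the proof are boundary values of holomorphic functions on the transport twistor space of the plane; see \cite{bohrPaternain}.

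\begin{theorem}\label{exterior}
Let $G\in L^2(\BR\times\sph)$ vanish on almost every line which misses $K$, and satisfy \eqref{R2}. Then, for almost every $x\notin K$,
\[
Q(\Pi_+G)^\sharp(x,\cdot)=Q(\kappa G^\sharp)(x,\cdot).
\]
\end{theorem}

\begin{proof}
The complement of $K$ is a countable union of open half planes, so it is enough to work in one of them. Rotations about the origin preserve \eqref{R2}. We may thus assume that the half plane is $\{x_2>b\}$, and that $K\subset\{x_2\le b\}$.

Let $\Sigma\subset\BR\times\sph$ be the compact set of lines which meet $K$. Write $\zeta=e^{i\fii}$, and let $\mathcal A$ be the closure in $C(\Sigma)$ of the polynomials in $\zeta$ and $s\zeta$. It is a unital Banach algebra, and \eqref{R2} implies
\begin{equation}\label{annih}
\iint_\Sigma\zeta\,q\,G\,ds\,d\fii=0,\qquad q\in\mathcal A.
\end{equation}
For $c$ in the convex set $P=\{(c_1,c_2)\in\mathbb C\times\BR:\im c_1>0,\ c_2>b\}$, let
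\[
p_c=\zeta\,(s+c_1\sin\fii-c_2\cos\fii)\in\mathcal A .
\]
At a zero of $p_c$ we have $\sin\fii=0$ and $s=c_2\cos\fii$. This is the line $x_2=c_2$, which misses $K$. Hence $p_c$ has no zeros on $\Sigma$, and $c\mapsto1/p_c$ is continuous from $P$ to $C(\Sigma)$. The set of $c\in P$ with $1/p_c\in\mathcal A$ is therefore closed in $P$. It is open, because the invertible elements of $\mathcal A$ form an open set. It contains $c=(i\tau,\tau)$ for large $\tau$, because then $p_c=s\zeta-\tau$. So it is all of $P$.

Take $q=\zeta^k/p_c$ in \eqref{annih}, with $k\ge0$, $c=(x_1+i\epsilon,x_2)$, $\epsilon>0$ and $x_2>b$. We find that $QG_\epsilon^\sharp(x,\cdot)=0$, where
\[
G_\epsilon(s,\tta)=\frac1{2\pi i}\int_\BR\frac{G(s',\tta)\,ds'}{s'-s+i\epsilon\sin\fii}.
\]
This is the Poisson integral, at height $\epsilon|\sin\fii|$, of $\Pi_+G$ if $\sin\fii<0$, and of $\Pi_+G-G$ if $\sin\fii>0$. As $\epsilon\to0$ it converges in $L^2(\BR\times\sph)$ to $\Pi_+G-\mathbf 1_{\{\sin\fii>0\}}G$, and so $G_\epsilon^\sharp$ converges in $L^2_{loc}$. It remains to note that
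\begin{equation}\label{kappa}
\kappa G^\sharp=\mathbf 1_{\{\sin\fii>0\}}G^\sharp\quad\text{almost everywhere in }\{x_2>b\}\times\sph.
\end{equation}
Indeed, if the line through such an $x$ meets $K$, it does so before reaching $x$ exactly when $\sin\fii>0$.
\end{proof}

\section{Mapping properties of the attenuated Radon transform}\label{S:forward}

In this section and the next, $-\frac12\le\sigma<\beta$, and
\[
\rho=\sigma+\tfrac12,\qquad p=\min(\beta,\rho),\qquad r=\rho-p\in[0,\tfrac12).
\]
Constants depend only on $\sigma$, $\beta$, $\ell$, and on bounds for $\|a\|_{L^\infty}$ and for the multiplier norm in \eqref{mult}. By interpolation, $a$ is a multiplier of $H^j(\BR^2)$ for $0\le j\le\beta$. Since it acts on each mode separately,
\begin{equation}\label{aE}
\|aU\|_{j,q}\le C\|U\|_{j,q},\qquad0\le j\le\beta,\quad q\ge0.
\end{equation}
Thus angular derivatives cost no regularity of $a$.

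For $f\in C_c^\infty(B_\ell)$ let $u_f=e^{Da}J(e^{-Da}f)$. This function is bounded, vanishes for $|x\cdot\tta^\perp|\ge\ell$, and satisfies
\begin{equation}\label{transport}
(X+a)u_f=f,\qquad u_f=\begin{cases}0,&x\cdot\tta<-\ell,\\(R_af)^\sharp,&x\cdot\tta>\ell.\end{cases}
\end{equation}

\begin{prop}\label{forward}
For $f\in C_c^\infty(B_\ell)$ we have $\|R_af\|_{H^\rho}\le C\|f\|_{H^\sigma}$. Moreover, $\|u_f\|_{L^2(B\times\sph)}\le C_B\|f\|_{H^\sigma}$ for every disc $B$.
\end{prop}

\begin{proof}
The function $\tilde u=e^{-\lambda x\cdot\tta}u_f$ lies in $L^2(\BR^2\times\sph)$ and solves
\[
\tilde u+S_\lambda(a\tilde u)=S_\lambda(\chi e^{-\lambda x\cdot\tta}f).
\]
By Lemma \ref{resolvent}(i) and \eqref{aE}, we can fix $\lambda$ so large that $S_\lambda a$ has norm at most $1/2$ both on $L^2$ and on $\CE=E^{p,r}\cap E^{0,\rho}$. The Neumann series and Lemma \ref{resolvent}(ii) then give $\|\tilde u\|_\CE\le C\|f\|_{H^\sigma}$. This implies the second assertion.

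Put $U=\chi u_f$ and $F=(X\chi)u_f-aU$. Both are bounded in $\CE$ by $C\|f\|_{H^\sigma}$, and $XU=F+f$. Lemma \ref{trade}(i), with $j=p$ and $q=\delta=r$, bounds $U$ in $E^{\rho,0}$ as well. Hence $\|U\|_{H^\rho(\BR^2\times\sph)}\le C\|f\|_{H^\sigma}$. Choose $\vartheta\in C_c^\infty((\ell,3\ell/2))$ with integral $1$. By \eqref{transport},
\[
R_af(s,\tta)=\int\vartheta(t)\,U(s\tta^\perp+t\tta,\tta)\,dt .
\]
The smooth change of variables $(s,t,\tta)\mapsto(x,\tta)$ and the integration against $\vartheta$ are bounded on $H^\rho$ functions supported in a fixed compact set.
\end{proof}

If $f\in H^{-1/2}(\BR^2)$ has compact support in $B_\ell$, we define $R_af\in L^2$ and $u_f\in L^2_{loc}$ as the limits along the mollifications of $f$. Proposition \ref{forward} and \eqref{transport} pass to the limit. If $f$ is also integrable, its mollifications converge in $L^1$, so that $R_af$ is given by \eqref{Ra} almost everywhere.

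\section{Range characterization for the attenuated Radon transform}\label{S:main}

We first record what is needed of the integrating factor. By \eqref{h}, $h=-Ta$. By Lemma \ref{T}, for almost every $x$ the function $h(x,\cdot)$ belongs to the Hardy space $H^2$ of the unit disc. Since $a$ is real, $\re h=\frac12(Da-Ja)$, and this is bounded by $\ell\|a\|_{L^\infty}$. The Poisson formula gives the same bound for the real part of the analytic extension. Therefore $e^{\pm h}$ are bounded by $e^{\ell\|a\|_{L^\infty}}$ and have no negative modes, even though $h$ may be unbounded. Consequently, for almost every $x$, all $U\in L^2(\sph)$ and all $n\ge0$,
\begin{equation}\label{toeplitz}
Q_n(e^{\pm h}U)=Q_n(e^{\pm h}Q_nU),\qquad\|Q_n(e^{\pm h}U)\|_{L^2(\sph)}\le C\|Q_nU\|_{L^2(\sph)}.
\end{equation}
The constant is independent of $n$. This will allow us to estimate angular derivatives without differentiating $h$.

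For $g\in L^2(\BR\times\sph)$ and $G=e^{\Pi_-Ra}g$, define
\begin{equation}\label{Ca}
\CA g=e^h(\Pi_+G)^\sharp=\tfrac12e^{Da}g^\sharp+\tfrac i2e^h(HG)^\sharp .
\end{equation}
Since $|e^{\Pi_-Ra}|=e^{Ra/2}$, the map $\CA$ is continuous from $L^2$ to $L^2_{loc}$. On almost every line $h$ is Lipschitz and $Xh=-a$, so $(X+a)\CA g=0$. For real $g$, \eqref{Ca} shows that \eqref{R3} holds if and only if the mode $(\CA g)_0$ is real almost everywhere on $K$.

\begin{theorem}[Range characterization for bounded attenuation]\label{main}
Let $K\subset\BR^2$ be a nonempty compact convex set, and let $a\in L^\infty(\BR^2)$ be real valued with compact support. Let $\beta\ge0$ satisfy \eqref{mult}, which is no restriction if $\beta=0$, and let $-\frac12\le\sigma<\beta$.

(i) If $f\in H^\sigma_K$, then $R_af$ belongs to $H^{\sigma+1/2}(\BR\times\sph)$ and is admissible for $(K,a)$.

(ii) If $g\in H^{\sigma+1/2}(\BR\times\sph)$ is admissible for $(K,a)$, then $g=R_af$ for exactly one $f\in H^\sigma_K$, namely
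\begin{equation}\label{inversion}
f=2\re(\del w_{-1})+aw_0,\qquad w=\CA g.
\end{equation}

(iii) For all $f\in H^\sigma_K$,
\[
C^{-1}\|f\|_{H^\sigma(\BR^2)}\le\|R_af\|_{H^{\sigma+1/2}(\BR\times\sph)}\le C\|f\|_{H^\sigma(\BR^2)}.
\]
The constant depends only on $\sigma$, $\beta$, $\ell$, $\|a\|_{L^\infty}$, and the multiplier norm in \eqref{mult}.
\end{theorem}

For regular $a$ and $f$, \eqref{inversion} is a form of the inversion formula of \cite{ABK,novikovInv}.

\begin{proof}
(i) The regularity of $g=R_af$ and the upper bound in (iii) come from Proposition \ref{forward}. The mollifications of $f$ are supported in arbitrarily small neighborhoods of $K$, which gives \eqref{R1}.

Suppose for the moment that $f\in C_c^\infty(B_\ell)$. The function $F=e^{-h}f$ has no negative modes, $RF=G$, and $JF=e^{-h}u_f$. Lemma \ref{T} gives \eqref{R2}, together with $Q(e^{-h}u_f)=Q(\Pi_+G)^\sharp$. By \eqref{toeplitz},
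\begin{equation}\label{Qu}
Qu_f=Q\,\CA R_af .
\end{equation}
By continuity, \eqref{R2} and \eqref{Qu} hold for every $f\in H^{-1/2}$ with compact support in $B_\ell$. If $f$ is real, then so is $u_f$. Hence $(\CA g)_0$ is real almost everywhere in the plane, and \eqref{R3} follows.

(ii) Let $g$ be admissible and $w=\CA g$. We construct a source, estimate it, and then identify its transform.

\emph{Construction.} By Theorem \ref{exterior} and \eqref{toeplitz}, almost everywhere outside $K$,
\begin{equation}\label{outside}
Qw=Q(e^h\kappa G^\sharp)=Q(\kappa e^{Da}g^\sharp).
\end{equation}
The function $\kappa e^{Da}g^\sharp$ is real, so $w_0$ is real outside $K$. On $K$ it is real by \eqref{R3}. Therefore
\[
u=w_0+2\re\sum_{n\ge1}w_{-n}e^{-in\fii}\in L^2_{loc}(\BR^2\times\sph)
\]
is real valued and $Qu=Qw$. By \eqref{modes}, the negative modes of $(X+a)u$ involve only $Qu$. They coincide with those of $(X+a)w$, and so they vanish. The positive modes vanish by conjugation. Thus
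\[
(X+a)u=f,
\]
where $f$ is the real distribution in \eqref{inversion}.

A real function is determined by its nonpositive modes, so \eqref{outside} gives
\begin{equation}\label{uout}
u=\kappa e^{Da}g^\sharp\quad\text{outside }K.
\end{equation}
In any open half plane disjoint from $K$ we may replace $\kappa$ by a function of $\tta$ alone, as in \eqref{kappa}. There $(X+a)u=0$. Hence $\supp f\subset K$. It also follows from \eqref{uout} and \eqref{R1} that $u=0$ for $x\cdot\tta<-\ell$, and that $u=g^\sharp$ for $x\cdot\tta>\ell$. Let $\eta\in C^\infty(\BR)$ equal $0$ on $(-\infty,-\ell]$ and $1$ on $[\ell,\infty)$. If $|x|\ge2\ell$ and the line through $x$ meets $K$, then $|x\cdot\tta|>\ell$. So
\begin{equation}\label{uY}
u=\eta(x\cdot\tta)\,g^\sharp\quad\text{on }Y\times\sph.
\end{equation}

\emph{Angular regularity.} Let $v=e^{-h}u$. By \eqref{toeplitz}, $Qv=Q(\Pi_+G)^\sharp$. Since $X(\Pi_+G)^\sharp=0$, the map $e^{in\fii}Q_nv$ is A-analytic for every $n\ge0$. We apply \eqref{toeplitz}, Proposition \ref{cauchy}, and \eqref{toeplitz} again:
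\begin{align*}
\|Q_nu\|_{L^2(B_{3\ell}\times\sph)}&\le C\|Q_nv\|_{L^2(B_{3\ell}\times\sph)}\\
&\le C\|Q_nv\|_{L^2(Y\times\sph)}\le C\|Q_nu\|_{L^2(Y\times\sph)}.
\end{align*}
The constants do not depend on $n$. Square these inequalities, and add them with the nonnegative weights $c_0=1$ and $c_n=(n+1)^{2\rho}-n^{2\rho}$, $n\geq1$. Since $\sum_{n=0}^kc_n=\jp{k}^{2\rho}$, we obtain
\[
\sum_{k\ge0}\jp{k}^{2\rho}\|u_{-k}\|^2_{L^2(B_{3\ell})}\le C\sum_{k\ge0}\jp{k}^{2\rho}\|u_{-k}\|_{L^2(Y)}^2\le C\|g\|_{H^\rho}^2 .
\]
The last inequality uses \eqref{uY} and \eqref{pull}. As $u$ is real, $U=\chi u$ satisfies $\|U\|_{0,\rho}\le C\|g\|_{H^\rho}$.

\emph{Spatial regularity.} By \eqref{uY},
\[
XU=F+f,\qquad F=(X\chi)\,\eta(x\cdot\tta)\,g^\sharp-aU.
\]
Suppose that $\|U\|_{j,\rho-j}\le C\|g\|_{H^\rho}$ for some $j\in[0,p]$. By \eqref{pull} and \eqref{aE}, $F$ satisfies the same bound. Lemma \ref{trade}(i), with $\delta=\min(1,p-j)$, then gives the bound for $U$ with $j+\delta$ in place of $j$. Starting at $j=0$, we reach $j=p$ in finitely many steps. Thus $U$ and $F$ are bounded in $E^{p,r}$, and Lemma \ref{trade}(ii) yields
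\begin{equation}\label{lower}
\|f\|_{H^\sigma}\le C\|g\|_{H^\rho}.
\end{equation}

\emph{Identification.} We now know that $f\in H^\sigma_K$, so $u_f$ is defined. The difference $u-u_f\in L^2_{loc}$ is annihilated by $X+a$ and vanishes for $x\cdot\tta<-\ell$. On almost every line it is a locally absolutely continuous solution of a linear homogeneous differential equation, and it vanishes on a half line. Hence $u=u_f$. Comparing the two functions for $x\cdot\tta>\ell$, we get $g=R_af$.

Finally, suppose that $g=R_af'$ with $f'\in H^{-1/2}$ real and compactly supported in $B_\ell$. By \eqref{Qu}, the real functions $u$ and $u_{f'}$ have the same nonpositive modes. So $u=u_{f'}$ and $f=f'$. This proves uniqueness, and \eqref{lower} becomes the lower bound in (iii).
\end{proof}

\begin{cor}\label{L2}
(i) Let $a$ be a finite sum of terms $a_j\mathbf 1_{\Omega_j}$, with $a_j$ real and H\"older continuous of any positive order, and $\Omega_j$ a bounded Lipschitz domain. Then $R_a$ is an isomorphism of the real space $L^2(K)$ onto the admissible functions in $H^{1/2}(\BR\times\sph)$.

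(ii) If $a\in C_c^\infty(\BR^2)$, then $R_a$ is a bijection of the real smooth functions supported in $K$ onto the smooth admissible functions.
\end{cor}

\begin{proof}
Functions in $C^\gamma(\BR^2)$ are multipliers of $H^\beta$ for $0\le\beta<\gamma$. Indicators of bounded Lipschitz domains are multipliers for $0\le\beta<1/2$; see \cite{strichartz}. So in (i) we may take some $\beta>0$, and $\sigma=0$. In (ii) every $\sigma\geq-\frac12$ is allowed.
\end{proof}

\begin{cor}[Support theorem]\label{support}
Let $a\in L^\infty(\BR^2)$ be real valued with compact support, and let $K$ be a nonempty compact convex set. Let $f\in H^{-1/2}(\BR^2)$, for instance $f\in L^{4/3}(\BR^2)$, have compact support. If $R_af=0$ on almost every line which misses $K$, then $\supp f\subset K$.
\end{cor}

\begin{proof}
We may assume that $f$ is real and that $\supp f\subset B_\ell$. The proof of Theorem \ref{main}(i) shows that $R_af$ satisfies \eqref{R2} and \eqref{R3}, while \eqref{R1} is the hypothesis. By Theorem \ref{main}(ii), $R_af$ is the transform of a source in $H_K^{-1/2}$. By the last paragraph of its proof, that source is $f$.
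\end{proof}

\section{Sharpness and the Hilbert transform constraint}\label{S:sharp}

We show first that the interval $-\frac12\le\sigma<0$, which is available for every bounded attenuation, cannot be closed on the right.

\begin{prop}\label{endpoint}
There are a continuous $a\ge0$ and an $f\in L^2(\BR^2)$, both of compact support, such that $R_af\notin H^{1/2}(\BR\times\sph)$.
\end{prop}

\begin{proof}
Let $f(x)=(|x|\log(1/|x|))^{-1}$ for $|x|<1/2$, and $f=0$ elsewhere. Then $f\in L^2$. The transform $Rf$ depends only on $s$, and by Fatou's lemma it tends to infinity as $s\to0$. Choose integers $1<N_1<N_2<\cdots$ such that $Rf(s)\ge2^j$ for $0<|s|\le1/(2N_j)$. Let $a_0\ge0$ be continuous, not identically zero, and supported in $[1,2]$, and set
\[
a(x)=a_0(|x|)\Big(1+\sum_{j\ge1}2^{-j}\cos(N_j\arg x)\Big).
\]
Since $a$ vanishes in the unit disc, $R_af=e^{-b}Rf$, where $b(s,\tta)=Da(s\tta^\perp,\tta)$. For $|s|\le1/(2N_j)$, the mode of $b$ of index $N_j$ is
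\[
b_{N_j}(s)=2^{-j-1}\int_0^\infty a_0\big(\sqrt{s^2+t^2}\big)e^{iN_j\arctan(s/t)}\,dt .
\]
On the support of the integrand $t\ge1/2$, so the phase is at most $1$ in absolute value. Hence $|b_{N_j}(s)|\ge c\,2^{-j}$, with $c>0$ independent of $j$ and $s$.

The squared seminorm $[y]^2=\sum|n||y_n|^2$ of a function $y$ on $\sph$ is a constant multiple of $\iint|y(\tta)-y(\tta')|^2|\tta-\tta'|^{-2}d\fii\,d\fii'$. As $b$ is real and bounded, it follows that $[e^{-b(s,\cdot)}]\ge c\,[b(s,\cdot)]$. Therefore
\[
\int[R_af(s,\cdot)]^2ds\ge c\sum_jN_j\int_{|s|\le1/(2N_j)}|Rf|^2|b_{N_j}|^2ds\ge c\sum_j1=\infty.\qedhere
\]
\end{proof}

Next, \eqref{R3} is independent of the other two conditions. The obstruction is the solenoidal term which also appears in the range decomposition of \cite{AMU}.

\begin{prop}\label{independent}
Let $\psi\not\equiv0$ be real, smooth, and supported in $K$. Then $g=R(e^{-Da}\,\tta^\perp\cdot\nabla\psi)$ satisfies \eqref{R1} and \eqref{R2}, but $\im(\CA g)_0=\psi$. Thus \eqref{R3} fails.
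\end{prop}

\begin{proof}
Condition \eqref{R1} is clear. Let $u=e^{Da}J(e^{-Da}\tta^\perp\cdot\nabla\psi)$, which is real. Since $\tta^\perp\cdot\nabla=i(e^{i\fii}\del-e^{-i\fii}\dba)$, the function
\[
F=e^{-h}(X+a)(u+i\psi)=e^{-h}\big(2ie^{i\fii}\del\psi+ia\psi\big)
\]
has no negative modes. Moreover, $RF=G$ and $JF=e^{-h}(u+i\psi)$. Lemma \ref{T} and \eqref{toeplitz} give \eqref{R2} and $Q\,\CA g=Q(u+i\psi)$.
\end{proof}

We finish in the setting of \cite{ST}, whose statements we quote from the arXiv version. There $K=\overline\Omega$, the boundary $\Gamma$ is $C^2$ with positive curvature, and $a\in C_0^{1,\alpha}(\overline\Omega)$; we may take $1/2<\alpha<1$. The data are real functions $\gb\in C^\alpha(\Gamma;C^{1,\alpha}(\sph))$. If a line enters $\Omega$ at $x^-$ and leaves it at $x^+$, the corresponding line datum is
\begin{equation}\label{linedata}
g(s,\tta)=\gb(x^+,\tta)-e^{-Ra(s,\tta)}\gb(x^-,\tta),
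\end{equation}
and $g=0$ on the remaining lines. By \cite[Theorem 3.2 and Definition 5.1]{ST}, the constraint
\begin{equation}\label{STcond}
[I+i\mathcal H_a]\mathcal P^-(\gb)=0
\end{equation}
of that paper means that the nonpositive modes of $e^{-h}\gb$ are the boundary values of a sequence $(v_k)_{k\le0}\in C(\overline\Omega;l_\infty)\cap C^1(\Omega;l_\infty)$ with $\dba v_k+\del v_{k-2}=0$.

Theorems 4.1(ii) and 5.1(ii) of \cite{ST} state that \eqref{STcond} is sufficient for smooth enough data. This needs a correction. Take $a=0$ and $\psi\in C_c^\infty(\Omega)$, and let $\gb$ be the trace of the smooth function $u$ in the last proof. Then \eqref{STcond} holds, with the sequence $(u_0+i\psi,u_{-1},u_{-2},\dots)$. But $g=\del_sR\psi$ is nonzero and odd under $(s,\tta)\mapsto(-s,-\tta)$, so it is not the Radon transform of any function. The reason is that the zeroth component of the A-analytic extension need not be real inside $\Omega$. Condition \eqref{R3} is exactly what is missing.

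\begin{cor}
In the setting above, let $\gb$ satisfy \eqref{STcond}. Then the function $g$ in \eqref{linedata} equals $R_af$ for some real $f\in L^2(\Omega)$ if and only if \eqref{R3} holds.
\end{cor}

\begin{proof}
Condition \eqref{R1} holds by definition. By Corollary \ref{L2}(i), it suffices to verify \eqref{R2} and $g\in H^{1/2}$.

For $k>m\ge0$, the function $q=(x\cdot\tta^\perp)^me^{ik\fii}$ satisfies $Xq=0$, and its modes have indices in $[1,k+m]$. Let $V=\sum_{n=-M}^0v_ne^{in\fii}$ with $M>k+m$. Only the modes of $XV$ of index $0,1,-M,-M-1$ can be nonzero, so $\int X(qV)\,d\fii=0$. The vector field $\int\tta\,qV\,d\fii$ is thus divergence free in $\Omega$. It is continuous on $\overline\Omega$, so its flux through $\Gamma$ is zero. Let $\nu$ be the outer normal. The modes of $(\nu\cdot\tta)q$ have indices in $[0,M]$, so in the flux we may replace $V$ by $e^{-h}\gb$. Now $|\nu\cdot\tta|\,d\Gamma=ds$, and $[e^{-h}\gb](x^+,\tta)-[e^{-h}\gb](x^-,\tta)=G$. Hence the flux is the integral in \eqref{R2}.

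For a line which meets $\Omega$, let $d$ be its distance to the nearer of the two parallel tangents. By the curvature bounds, the length of the chord and $|\nu(x^\pm)\cdot\tta|$ are comparable to $d^{1/2}$. Therefore $|g|\le Cd^{\alpha/2}$, and the implicit function theorem gives $|\nabla_{s,\fii}\,x^\pm|\le Cd^{-1/2}$. A translation of size $\delta$ in $(s,\fii)$ thus changes $g$ by at most $C\delta^\alpha d^{-\alpha/2}$ where $d\ge C\delta$. On the remaining strips, of width $O(\delta)$, it changes $g$ by at most $C\delta^{\alpha/2}$. Since $\alpha<1$, the change has $L^2$ norm at most $C\delta^\alpha$. Since $\alpha>1/2$, this implies $g\in H^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderssonBoman} J. Andersson and J. Boman, \textit{Stability estimates with a priori bound for the inverse local Radon transform}, arXiv:1405.3922.

\bibitem{ABK} E. V. Arbuzov, A. L. Bukhgeim and S. G. Kazantsev, \textit{Two-dimensional tomography problems and the theory of A-analytic functions}, Siberian Adv. Math. \textbf{8} (1998), 1--20.

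\bibitem{AMU} Y. M. Assylbekov, F. Monard and G. Uhlmann, \textit{Inversion formulas and range characterizations for the attenuated geodesic ray transform}, J. Math. Pures Appl. \textbf{111} (2018), 161--190.

\bibitem{bohrNickl} J. Bohr and R. Nickl, \textit{On log-concave approximations of high-dimensional posterior measures and stability properties in non-linear inverse problems}, arXiv preprint, 2021.

\bibitem{bohrPaternain} J. Bohr and G. P. Paternain, \textit{The transport Oka--Grauert principle for simple surfaces}, arXiv:2108.05125.

\bibitem{boman93} J. Boman, \textit{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. \textbf{61} (1993), 395--401.

\bibitem{bomanQuinto} J. Boman and E. T. Quinto, \textit{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

\bibitem{bomanStromberg} J. Boman and J.-O. Str\"omberg, \textit{Novikov's inversion formula for the attenuated Radon transform---a new approach}, J. Geom. Anal. \textbf{14} (2004), 185--198.

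\bibitem{bouchut} F. Bouchut, \textit{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. \textbf{81} (2002), 1135--1159.

\bibitem{bukhgeim} A. L. Bukhgeim, \textit{Inversion formulas in inverse problems}, in Linear Operators and Ill-Posed Problems, Plenum, New York, 1995.

\bibitem{finch} D. V. Finch, \textit{The attenuated x-ray transform: recent developments}, in Inside Out: Inverse Problems and Applications, MSRI Publ. 47, Cambridge Univ. Press, 2003, 47--66.

\bibitem{FST} H. Fujiwara, K. Sadiq and A. Tamasan, \textit{Partial inversion of the 2D attenuated X-ray transform with data on an arc}, arXiv:1710.07676.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \textit{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{helgason} S. Helgason, \textit{The Radon Transform}, 2nd ed., Birkh\"auser, Boston, 1999.

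\bibitem{laxPhillips} P. D. Lax and R. S. Phillips, \textit{The Paley--Wiener theorem for the Radon transform}, Comm. Pure Appl. Math. \textbf{23} (1970), 409--424.

\bibitem{monardII} F. Monard, \textit{Efficient tensor tomography in fan-beam coordinates. II: Attenuated transforms}, arXiv:1704.08294.

\bibitem{monardSurvey} F. Monard, \textit{Non-standard Sobolev scales and the mapping properties of the X-ray transform on manifolds with strictly convex boundary}, arXiv:2308.02367.

\bibitem{nattererBook} F. Natterer, \textit{The Mathematics of Computerized Tomography}, Wiley, New York, 1986.

\bibitem{natterer01} F. Natterer, \textit{Inversion of the attenuated Radon transform}, Inverse Problems \textbf{17} (2001), 113--119.

\bibitem{novikovInv} R. G. Novikov, \textit{An inversion formula for the attenuated X-ray transformation}, Ark. Mat. \textbf{40} (2002), 145--167.

\bibitem{novikovRange} R. G. Novikov, \textit{On the range characterization for the two-dimensional attenuated x-ray transformation}, Inverse Problems \textbf{18} (2002), 677--700.

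\bibitem{omogbheSadiq} D. Omogbhe and K. Sadiq, \textit{On the X-ray transform of symmetric higher order tensors}, arXiv:2210.01473.

\bibitem{rullgard} H. Rullg\aa rd, \textit{Stability of the inverse problem for the attenuated Radon transform with $180^\circ$ data}, Inverse Problems \textbf{20} (2004), 781--797.

\bibitem{ST} K. Sadiq and A. Tamasan, \textit{On the range of the attenuated Radon transform in strictly convex sets}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5375--5398; arXiv:1310.2501.

\bibitem{STdoppler} K. Sadiq and A. Tamasan, \textit{On the range characterization of the two dimensional attenuated Doppler transform}, arXiv:1411.4923.

\bibitem{STtorus} K. Sadiq and A. Tamasan, \textit{On the range of the planar X-ray transform on the Fourier lattice of the torus}, arXiv:2201.10926.

\bibitem{strichartz} R. S. Strichartz, \textit{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

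\end{thebibliography}
\end{document}
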